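# Zipping and Branching of Unidirectional Quantum Strings in the Kagome Rydberg Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Kagome Rydberg atom array show that two pinned quantum strings attract. We extend the effective model of one string to any number of strings and prove a formula for its ground-state energy, for arbitrary length and pinning. Below an explicit threshold of the ring exchange, each string either fluctuates alone or joins a shortest directed network, whose tension does not depend on the flux it carries. The couplings fitted to the simulations lie below this threshold. Two strings therefore attract with a constant force, unrenormalized by quantum fluctuations, up to a separation proportional to their length. For single-hexagon ring exchange, the threshold of this force law is sharp. Many strings merge into binary trees, and the energy per string then grows only logarithmically with the length.

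***Introduction***— The stripe phase of the Kagome Rydberg array is the vacuum of a $U(1)$ lattice gauge theory whose flux lines can be imaged directly. Experiments have observed string breaking [1] and collisions of charges with strings [2]. A single string is well understood, since it maps onto a spin-1/2 chain [3,4]. Much less is known about several strings.

Xu and Zhang [5] pinned strings to edge defects and simulated them by quantum Monte Carlo. They fitted an XXZ chain to one string and found that two strings spanning 13 rows attract. They attributed the attraction to a belt of differently oriented stripes between the strings, and left the collective behavior of more strings open. Wang and Zhang [6] later treated two strings with only a hard-core constraint. They obtained a repulsion $\Delta E$ with $\ln\Delta E\sim-\pi^2r^2/(2\ln L)$ at distance $r$ and length $L$. Interacting strings have also been studied on narrow tori [7] and at finite density [8]. None of these works gives the law or the range of the Kagome attraction.

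In this work we determine both, and we obtain the energy of any number of strings. An operator inequality reduces the quantum problem to a shortest-network problem of the rectilinear Steiner type [9]. The resulting shapes have classical analogues in the zippers of type-I cosmic strings [10] and in flux branching in type-I superconductors [11]. Here they are proved for a quantum Hamiltonian, including couplings at which fluctuations lower the tension of an isolated string. All results concern strings with both ends pinned, in the charge-free effective model defined next.

***Model***— As in Ref. [5], we keep the van der Waals repulsion up to third neighbors: $V_1=V$, $V_2=V/27$ and $V_3=V/64$. The low-energy states have one Rydberg atom per triangle. Define

$$
w=V_2-2V_3,\qquad \sigma=2w,\qquad K=V_2-V_3,\qquad t_*=K+w=2V_2-3V_3 .
$$

Here $\sigma$ is the tension of a straight string and $K$ is the energy of a kink [5]. The proofs need only $V_2>2V_3>0$.

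The vacuum fills sublattice C, whose sites are $(x,\sqrt3 j)$ with $x\equiv j \pmod 2$ and rows $j=1,\dots,L$. String $a$ is a chain of vacancies $x_a(j)$ on C, with steps $\pm1$ and one Rydberg atom at the midpoint of each step. The triangle rule requires $x_{a+1}(j)\ge x_a(j)+2$. The positions in rows $1$ and $L$ are pinned, and the side edges are out of reach.

*Quantum String Network*— In the coordinates $u_a=x_a-2a$, a configuration $\Gamma$ of $N$ strings is a family of directed paths with $u_1\le\dots\le u_N$. Strings in contact now share a *vertex* $(u,j)$. Let $|\Gamma|$ be the number of distinct vertices.

Suppose $n$ strings pass through an unpinned vertex $v$. Let $p$ of them arrive from the left and $q$ of them leave to the left. Then $\kappa=n-|p-q|$ of them have a kink at $v$. Appendix A shows that the van der Waals energy is a sum of vertex energies,

$$
e(v)=\sigma+w\kappa+Kb+V_3[p=q],\qquad b=[0<p<n]+[0<q<n],\tag{1}
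$$

where $[\cdot]$ is 1 if the condition holds and 0 otherwise. We give each pinned vertex the energy $\sigma$. Other edge terms change the total by $O(N)$.

The Hamiltonian is

$$
H=\sum_{v\in\Gamma}e(v)-t\,T_1-t'\,T_2,\qquad t,t'\ge0 .\tag{2}
$$

The operators $T_1$ and $T_2$ connect allowed configurations with unit matrix elements:

- $T_1$ is the ring exchange on one hexagon. This *flip* moves one $u_a(j)$ by $\pm2$.
- $T_2$ is the ring exchange around two adjacent hexagons. This *double flip* moves two positions by the same $\pm2$. They are either $u_a(j),u_a(j+1)$ or a coinciding pair $u_a(j)=u_{a+1}(j)$.

For $N=1$, Eq. (2) is the chain of Ref. [5] with $J=2K$. The second kind of double flip is the lattice rotation of the first.

***Results***— Let $E$ be the ground-state energy of Eq. (2), and let $E_a$ be that of string $a$ alone. For a set $A$ of strings, let $S(A)$ be the smallest size of a vertex set that contains a directed path between the two pins of each string in $A$. Write $S$ when $A$ contains all strings. Constants in $O(\cdot)$ depend only on the couplings. Define

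$$
\tau=\tfrac32t'+\sqrt{t^2+\tfrac94t'^2},\qquad \eta=\min(w,\,t_*-\tau).
$$

The values quoted in Ref. [5], $t=0.022V$ and $t'=0.0029V$, give $\tau=0.0268V$. This is just below $t_*=0.0272V$.

**Theorem 1 (any number of strings).** *Let $\tau\le t_*$. For all $N$, $L$ and pins,*

$$
E=\min_{A\subseteq\{1,\dots,N\}}\Big[\sigma S(A)+\sum_{a\notin A}E_a\Big]+O(N\sqrt L+N^2).\tag{3}
$$

*Suppose also that $\tau<t_*$ and $N\ge2$. If $S\le(1+\eta/w)L$, then*

$$
\sigma S\le E\le\sigma S+O(N^2).\tag{4}
$$

*If $S\le(1+\eta/2w)L$, the mean number of flippable hexagons in a ground state is $O(N^2)$, independently of $L$.*

To leading order, the ring exchange thus enters only through the single-string energies $E_a$. A long bundle of $N\ge2$ strings has tension exactly $\sigma$, whatever $N$ is. Taking $A=\emptyset$ shows that the interaction is never repulsive at order $L$.

From now on $L$ is odd, the two pins of each string lie in the same column, and neighboring strings are pinned $g+2$ lattice spacings apart. The even integer $g>0$ is their gap in $u$. Let $U(g)=E-2E_1$ be the potential between two strings.

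**Theorem 2 (two strings).** *For $\tau\le t_*$,*

$$
U(g)=-\sigma\max(g_c-g,\,0)+O(\sqrt L),\qquad g_c=\frac{2E_1}{\sigma}-L\ \ge\ \frac{\eta}{w}L .\tag{5}
$$

*For $\tau<t_*$ and $g\le\eta L/w$,*

$$
E=\sigma(L+g)+O(1).\tag{6}
$$

*Conversely, if $t+t'>t_*$, there is $c>0$ such that $E\le\sigma(L+g)-cg+O(1)$ whenever $L\ge2g$. Hence, at $t'=0$, the threshold for Eq. (6) is exactly $t=2V_2-3V_3$.*

The optimal network is a zipper. The strings run straight toward each other, travel together, and separate near the opposite edge. The force is $2V_2-4V_3$ per lattice spacing, with no dependence on $t$ or $t'$, until the pair unzips at $g_c$. For the couplings of Ref. [5], Appendix E gives $0.44<g_c/L<0.70$ at large $L$.

The attraction does not hold at literally every separation. At $g=L-1$ the strings can meet in only one configuration, tip to tip, and $H=H_1+H_2+V_3P$, where $P$ projects on that configuration. For $t>0$, the ground state of $H_1+H_2$ is unique and strictly positive by the Perron–Frobenius theorem. Hence $U(L-1)>0$.

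For more strings, let $B(n)=\sum_{i=1}^n\lceil\log_2 i\rceil$.

**Theorem 3 (branching).** *(i) If $\tau<t_*$, $N\ge2$ and $\eta L\ge wgB(N)$, then*

$$
E=\sigma\,[L+gB(N)]+O(N\log N).\tag{7}
$$

*(ii) Let $\tau\le t_*$ and $L\ge6g$. Put $k=\lfloor\log_2(1+L/g)\rfloor$ and $\lambda=(k-1)g+(L+g)/2^k$. If $2^k$ divides $N$, then*

$$
\sigma\lambda\ \le\ \frac EN\ \le\ \sigma\lambda\Big(1+\frac1{2g}\Big)+w+2K.\tag{8}
$$

*Moreover, $0\le g\log_2(1+L/g)-\lambda\le0.09\,g$.*

In (i), the optimal network consists of two balanced binary trees joined by one trunk. In (ii), the array splits into such structures, each holding $2^k\sim L/g$ strings. An isolated string costs an energy proportional to $L$, whereas a string in the array costs only about $\sigma g\log_2(L/g)$.

***Conclusion and Outlook***— Below the threshold $t_*$, the interplay of pinned strings reduces to a shortest-network problem. This gives a linear two-string potential, a bundle tension independent of the flux, and a logarithmic energy per string in arrays. Snapshots could test the picture, since a long bundle carries only a bounded number of flippable hexagons.

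The model excludes mobile charges, so we prove nothing about strings with a free end or about tensile breaking. Finite temperature and the van der Waals tail are also omitted, and the error terms need not be small at $L=13$. Equation (8) suggests that an array resists tensile breaking up to much greater lengths than a single string. Testing this requires the full Rydberg Hamiltonian.

## Appendix A: Effective model of many strings

The detuning energy is fixed by $N$ and $L$, and the $V_1$ energy vanishes by the triangle rule. We expand the remaining energy in the deviation from the vacuum, which is $-1$ on each vacancy and $+1$ on each added atom.

The linear terms give $-6V_3$ per vacancy and $2V_2$ per atom. Along one string, consecutive vacancies give $V_3$. Consecutive atoms give $V_3$ if the string is straight and $V_2$ at a kink. The sum is $\sigma$ per row and $K$ per kink.

Only neighboring strings are within range of each other. Put $c_j=[u_a(j)=u_{a+1}(j)]$. Their contributions are:

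| Pair | Distance | Energy |
|---|---|---|
| vacancies in the same row | $2$ | $V_3c_j$ |
| vacancies in adjacent rows | $2$ | $V_3c_jc_{j+1}$ |
| atoms on the same step | $2$ | $V_3c_jc_{j+1}$ |
| an atom and a vacancy | $\sqrt3$ | $-2V_2c_jc_{j+1}$ |
| atoms on adjacent steps | $2$ | $V_3c_{j-1}c_jc_{j+1}$, if straight at $j$ |

The $c_jc_{j+1}$ terms add up to $-2K$, and we assign half to each row. A vertex has $n-1$ neighboring pairs of strings. Together they share $2(n-1)-b$ incoming and outgoing steps. The $s=|p-q|$ straight strings are consecutive and parallel. Hence

$$
e(v)=\sigma n+K(n-s)+V_3(n-1)-K(2n-2-b)+V_3\max(s-1,0).
$$

Substituting $K=w+V_3$ gives Eq. (1). Since $b\le\kappa$, and $p=q$ implies $\kappa\ge1$, we also have

$$
e(v)\le\sigma+2K\kappa .\tag{A1}
$$

## Appendix B: Two lower bounds

Let $F(\Gamma)$ be the number of available flips. Let $Z(\Gamma)$ be the number of kinks at unshared vertices. Each such kink can be flipped, so $Z\le F$.

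**Lemma 1.** *As operators,*

$$
H\ \ge\ \sigma\big(|\Gamma|-Z/2\big)+(t_*-\tau)F .\tag{B1}
$$

*Proof.* At a vertex, only the leftmost string can flip left and only the rightmost can flip right. The number of flips there is $f=[\min(p,q)>0]+[\max(p,q)<n]$.

If $p=q\in\{0,n\}$, then $f=1$ and $e=\sigma+t_*+w(n-2)$. In every other case $f=b\le\kappa$, so $e\ge\sigma+t_*f$. Summing over vertices gives

$$
\sum_ve(v)\ge\sigma|\Gamma|-wZ+t_*F.
$$

It remains to show $tT_1+t'T_2\le\tau F$. At $t'=0$ this is the Rokhsar–Kivelson inequality [12]. In general, each double flip is a unique ordered product of two flips. Consider a flip $\Gamma\to\Gamma'$ that moves $(a,j)$ from $u$ to $u-2$. It can be continued to a double flip by moving $(a,j\pm1)$ or $(a+1,j)$ to the left. The reverse flip can be continued by moving $(a,j\pm1)$ or $(a-1,j)$ to the right. These continuations restrict each other:

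- If $(a+1,j)$ can follow to the left, then $u_{a+1}(j\pm1)=u_a(j\pm1)$. This blocks both reverse continuations $(a,j\pm1)$.
- If $(a,j+1)$ can follow to the left, then $u_a(j+2)=u-2$ and $u_{a-1}(j+1)\le u-3$. This blocks the reverse continuations $(a,j+1)$ and $(a-1,j)$.
- The same holds with $j+1,j+2$ replaced by $j-1,j-2$.

Let $\nu$ and $\nu'$ be the numbers of continuations in the two directions. Then either both are at most 1, or one is 0 and the other is at most 3.

Bound each term of $\langle\phi|T_2|\phi\rangle$ using $2|\phi(\Gamma)\phi(\Gamma'')|\le|\phi(\Gamma)|^2+|\phi(\Gamma'')|^2$. Assign each square to the flip with which the double flip starts from that configuration. Then $tT_1+t'T_2$ is at most the sum, over flips $\{\Gamma,\Gamma'\}$, of the matrices

$$
\begin{pmatrix}\nu t'&t\\ t&\nu't'\end{pmatrix}.
$$

The largest eigenvalue of each is at most $\max(t+t',\tau)=\tau$. Each $\Gamma$ occurs in $F(\Gamma)$ of them. ∎

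Call a string *solitary* if it shares no vertex with another string. The next lemma shows that only solitary strings can profit from the term $-Z/2$.

**Lemma 2.** *If $\Gamma$ has no solitary string, then $|\Gamma|-Z/2\ge S$.*

*Proof.* Call a vertex an *anchor* if it is pinned or shared, and cut each string at its anchors into *arcs*. An arc with $r$ right steps and $l$ left steps has $r+l-1$ interior vertices, all unshared. At most $2\min(r,l)$ of them are kinks. Their contribution to $|\Gamma|-Z/2$, which we call the *budget* of the arc, is therefore at least $\max(r,l)-1$. It is also at least $(r+l-1)/2$.

Start with the set $X$ of anchors. We will replace every arc by a path with the same ends, adding no more vertices to $X$ than the total budget. This gives $S\le|X|\le|\Gamma|-Z/2$. One-step arcs need nothing, and we call the other arcs *long*. We use two rules.

*Rule 1.* Let an arc run from $y$ to $z$, and let $X$ contain a path $Q$ from the row of $y$ to $z$. If $Q$ starts at $y$, use it. Otherwise suppose, by reflection, that $Q$ starts to the left of $y$, and walk left from $y$. After $l$ steps the walk would be at the leftmost point of its row from which $z$ can be reached. It therefore meets $Q$ within $l$ steps, and we follow $Q$ from there. This adds at most $\max(r,l)-1$ vertices.

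*Rule 2.* Let two arcs run from $y$ and $y'$ to the same $z$, with step numbers $(r,l)$ and $(r',l')$. Up to exchanging them, there are three cases.

- (a) $y=y'$. One path serves both arcs and adds at most $r+l-1$ vertices.
- (b) $y\ne y'$, $r\ge r'$ and $l\le l'$. Walk $r-r'$ steps right from $y$ and $l'-l$ steps left from $y'$. The walks meet and continue together to $z$. This tree has $r+l'$ edges and contains three anchors, so it adds at most $r+l'-2$ vertices.
- (c) $r>r'$ and $l>l'$. Here we assume that $X$ already joins row 1 to $y'$. Keep the arc from $y'$, and join $y$ to $y'$ by Rule 1. This adds at most $r'+l'+\max(r-r',l-l')-2=\max(r+l',\,l+r')-2$ vertices.

In each case the two budgets cover the cost.

First process the shared vertices $z$ in order of increasing row, replacing the arcs that end at $z$. By induction, $X$ joins row 1 to every anchor in an earlier row. A long arc uses one of the two edges entering $z$ by itself, so at most two long arcs end at $z$. If there are two, apply Rule 2. If there is one, another string enters $z$ from an anchor in the preceding row, and Rule 1 applies.

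Since no string is solitary, each remaining arc runs from the last shared vertex $z$ of a string to its pin in row $L$. Process these vertices in order of decreasing row, with the rules turned upside down. If two remaining long arcs start at $z$, apply Rule 2. They have equal length, so case (c) does not occur. If there is only one, another string through $z$ is already routed in $X$ down to row $L$, and Rule 1 applies. ∎

## Appendix C: Proof of Theorem 1

*Lower bound in Eq. (3).* Fix a neighboring pair $a,a+1$. Consider the off-diagonal block of $H$ between configurations where the pair touches and configurations where it does not.

The moves that displace a given $(a,j)$ have total amplitude at most $t+4t'$. A move that removes all contacts must displace one of the two strings in the first row of contact. From a touching configuration, the amplitudes in the block therefore sum to at most $2(t+4t')$. From a non-touching configuration, they sum to at most $2L(t+4t')$. By the Schur test, the block has norm at most $2(t+4t')\sqrt L$.

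Delete these moves for all pairs. All amplitudes have the same sign, so $H$ changes in norm by at most $2N(t+4t')\sqrt L$. The new operator conserves the set $A$ of non-solitary strings. In each sector it is a compression of $H_A+\sum_{a\notin A}H_a$, where $H_A$ is Eq. (2) for the strings of $A$ alone. No string of $A$ is solitary in that sector. Lemmas 1 and 2 thus bound it below by $\sigma S(A)+\sum_{a\notin A}E_a$.

*A trial state for a network.* We show that the strings of any set $A$ have a configuration with $S(A)$ vertices and energy at most $\sigma S(A)+O(N^2)$.

Take an optimal vertex set and route each string along its leftmost path within that set. This path exists because the pointwise minimum of two paths is a path. The routes are ordered, and two routes that meet twice coincide in between. Each neighboring pair therefore merges at most once and splits at most once. These junctions cut the network into $O(N)$ pieces.

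Replace each piece by a path with the same ends and at most one corner. A new coincidence of vertices would contradict minimality. Hence none arises, and the strings stay ordered. Each string now has $O(N)$ kinks, and Eq. (A1) gives the claim.

*A trial state for a solitary string.* Cut the spin chain of string $a$ into $O(\sqrt L)$ blocks of at most $\lceil\sqrt L\rceil$ steps. Dropping the terms across the cuts changes $H_a$ by $O(\sqrt L)$. The cut chain has a product ground state in which every block has a definite displacement.

The blocks can be reordered at no cost. Their displacements relative to the mean slope sum to zero, and each is $O(\sqrt L)$. Order them by always choosing a block whose deviation opposes the running sum. All partial sums are then $O(\sqrt L)$.

After restoring the dropped terms, we have a state of energy $E_a+O(\sqrt L)$. The set of vertices that it visits, its *tube*, lies within $O(\sqrt L)$ of the segment joining the pins.

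Let the whole string have step numbers $(r,l)$. Any vertex $z$ of the tube splits them into $(r_1,l_1)$ and $(r_2,l_2)$, with

$$
\max(r_1,l_1)+\max(r_2,l_2)\le\max(r,l)+O(\sqrt L)\le E_a/\sigma+O(\sqrt L).\tag{C1}
$$

The last step is Lemma 1 for one string, with $Z\le2\min(r,l)$.

*Upper bound in Eq. (3).* Start from a minimizing set $A$, its trial network, and the tubes of the other strings.

If a tube meets the network at $z$, add that string to $A$. Rule 1 on both sides of $z$, together with Eq. (C1), shows that the bracket in Eq. (3) rises by at most $O(\sqrt L)$. If two tubes meet, add both strings to $A$ and use Rule 2(a) or 2(b) in the same way. After each addition, choose a trial network for the new $A$.

After at most $N$ additions, the tubes and the network are disjoint. Their product state is then allowed and its energy is additive. This proves Eq. (3).

*Equation (4).* The trial network gives the upper bound. For the lower bound, evaluate the right side of Eq. (B1) on a configuration. If no string is solitary, it is at least $\sigma S$ by Lemma 2. Otherwise each row has at least two vertices. Since $Z\le F$, every vertex contributes at least $w+\eta$. The total is then at least $(\sigma+2\eta)L\ge\sigma S$.

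If $S\le(1+\eta/2w)L$, the same argument needs only $\eta/2$. It gives $H\ge\sigma S+\eta F/2$, so $\langle F\rangle\le2(E-\sigma S)/\eta=O(N^2)$. ∎

## Appendix D: Binary trees

The counting in this appendix is a classical Steiner arborescence problem [9]. We use one standard fact [13]. In a binary tree with $n$ leaves, the sum of the leaf levels is at least $B(n)+n-1$, with equality for a balanced tree. Equivalently, $\sum_v(n_v-1)\ge B(n)$, where $n_v$ counts the leaves descending from the branch point $v$.

We claim that every subset $A$ of the equally spaced strings obeys

$$
S(A)\ \ge\ \min_{n_1+n_2+\dots=|A|}\ \sum_i\,[L+gB(n_i)].\tag{D1}
$$

In an optimal network, keep one outgoing edge at each vertex above the middle row. The paths from the top pins then form disjoint binary trees. Count the middle row with weight $1/2$. A tree has $L/2+\sum_vd_v$ vertices, where $d_v$ is the number of steps from row 1 to the branch point $v$.

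The leaves of $v$ span a width of at least $(n_v-1)g$, so $d_v\ge(n_v-1)g/2$. A tree with $n$ leaves thus has at least $[L+gB(n)]/2$ vertices. Adding the same bound for the lower half proves Eq. (D1).

Conversely, take $n$ consecutive strings with $(n-1)g\le L-1$. Two balanced trees with straight branches, joined by a trunk with at most one corner, have exactly $L+gB(n)$ vertices. Each string has $O(\log n)$ kinks.

*Proof of Theorem 3(i).* The hypothesis gives $gB(N)\le L$, and by parity $(N-1)g\le gB(N)\le L-1$. Any partition into two or more parts costs at least $2L$. Hence $S=L+gB(N)$. Equation (4) gives the lower bound, and Eq. (A1) applied to the balanced trees gives the upper bound.

*Proof of Theorem 3(ii).* Put $y=(1+L/g)/2^k\in[1,2)$, so that $\lambda/g=k+y-1$. The last claim of the theorem follows from $0\le\log_2y-(y-1)\le0.09$. For $L\ge6g$, it implies $\lambda\le L/2$.

The function $L+gB(n)-\lambda n$ vanishes at $n=2^k$. Since $kg\le\lambda<(k+1)g$, it is nonincreasing before that point and increasing after it. It is therefore nonnegative, and Eq. (D1) gives $S(A)\ge\lambda|A|$. A solitary string contributes at least $L/2\ge\lambda$ to $|\Gamma|-Z/2$. Lemma 2 applied to the other strings, together with Lemma 1, gives $E\ge N\sigma\lambda$.

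For the upper bound, use disjoint translates of the network with $n=2^k$ strings. By Eq. (1), a branch point costs $wn_v/2+K$ in excess of $\sigma$, and the corner of the trunk costs $wn+V_3$. If the trunk has zero length, the total is smaller. Each network therefore has excess energy at most

$$
wnk+2K(n-1)+wn+V_3\ \le\ n\,[w(k+1)+2K].
$$

Using $k\le\lambda/g$ gives Eq. (8). ∎

## Appendix E: Two strings

Appendix D gives $S=\min(L+g,2L)$. A string with one kink shows that $E_1\le\sigma L+K$. Equation (3) thus reduces to $E=\min[2E_1,\sigma(L+g)]+O(\sqrt L)$, which is Eq. (5). The bound on $g_c$ follows from $E_1\ge(w+\eta)L$, and Eq. (6) is Eq. (4).

*Sharpness.* Let $t+t'>t_*$ and $g\ge4$. Begin each string with $m=\lfloor(g-4)/(2M-4)\rfloor$ blocks of $M\ge3$ steps. In each block, all steps but one point toward the other string. Put the outward step in an equal superposition of its $M$ positions. The gap stays at least 2 throughout these blocks.

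Complete the configuration as a classical zipper, which fits when $L\ge2g$. Compared with the straight zipper, each pair of blocks has three effects:

- It delays the merger by two rows, which costs $2\sigma$.
- It adds at most four kinks, which cost at most $4K$.
- It gains the kinetic energy $4t(1-1/M)+4t'(1-2/M)$.

The net change is at most $4(t_*-t-t')+O(1/M)$, which is negative for a large fixed $M$. Since $m$ grows linearly with $g$, this proves the converse in Theorem 2. ∎

*Range at the fitted couplings.* In units of $V/1728$, we have $\sigma=20$, $K=37$, $t\simeq38.02$ and $t'\simeq5.01$. A double flip of a single string needs two consecutive rows with exactly one kink. The number $D$ of double flips is therefore at most $2\min(Z,L-Z)$. Gershgorin's theorem gives

$$
E_1\ge\min_\Gamma\,[\sigma L-(t-K)Z-t'D]\ge14.47\,L .
$$

The equal superposition of all paths has $\langle Z\rangle,\langle D\rangle=L/2+O(1)$, so $E_1\le16.99\,L+O(1)$. Inserting both bounds into Eq. (5) gives $0.44<g_c/L<0.70$ for large $L$.
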